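# Welfare-maximizing threshold mechanisms: an approximation scheme and a tight time–approximation tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghtalab, Immorlica, Lucier and Wang gave a 1/4-approximation, with additive error, for the linear threshold mechanism that maximizes the improvement of strategic agents. Their algorithm needs a Gaussian-smoothed population and a densest-slab oracle. With the same oracle, we obtain a purely multiplicative $(1-\varepsilon)$-approximation. It needs no smoothing, and its number of calls is logarithmic in the normalized radius $\rho$ of the population. We then remove the oracle: for every $\varepsilon>0$, small or large, ratio $1+\varepsilon$ is achievable in time $\mathrm{poly}(n)\exp(\tilde O(1+\rho^2/\varepsilon^2))$. This exponent is essentially optimal under the randomized Exponential Time Hypothesis. In polynomial time, ratio $O(\rho)$ is achievable, while ratio $\rho^{1-\delta}$ is NP-hard.

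## 1. Problem and results

### The model

We use the model of [HILW]. An agent $x\in\mathbb R^n$ has quality $f\cdot x$, where $\|f\|=1$. The visible features form a subspace $L$. A mechanism pays one unit if $w\cdot x\ge b$, where $w\in L$ is a unit vector.

Moving costs $c$ per unit of Euclidean distance. Thus the rejected agents within distance $\ell=1/c$ of the boundary move onto it. Put $a=b-\ell$ and
$$\psi(y)=(\ell-y)\mathbf 1_{[0,\ell]}(y).$$
For a population $D$, the expected increase in quality is
$$\operatorname{Gain}(w,a)=(w\cdot f)F_w(a),\qquad F_w(a)=\mathbb E_{x\sim D}\,\psi(w\cdot x-a).$$
Let OPT be the maximum gain. An algorithm has *ratio* $\alpha$ if its gain is at least $\mathrm{OPT}/\alpha$.

We write $D=Q*N(0,\sigma^2I)$, where $Q$ is supported in the ball of radius $r$. **We allow $\sigma=0$.** Set
$$\lambda=\max(\ell,\sigma),\qquad \rho=r/\lambda .$$
Enlarging $r$ if necessary, we assume $\rho\ge1$.

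The *density oracle* $\mathcal O(D',h,\mathcal K)$ of [HILW, Definition 1] takes any distribution $D'$, margin $h$ and set $\mathcal K\subseteq\mathbb R^n$. It returns a unit vector $w\in\mathcal K$ and a number $a$ maximizing $\Pr_{D'}[w\cdot x\in[a,a+h]]$.

### Previous results

The best guarantees I know for this problem are those of [HILW]:

* Their main theorem (Theorem 3) assumes $0<\sigma=O(r)$. It achieves gain $\mathrm{OPT}/4-\varepsilon$ with $O(\varepsilon^{-4}+r^2\sigma^{-2}\varepsilon^{-2})$ oracle calls.
* Their Theorem 2 achieves ratio $4rc$ in polynomial time without the oracle.

Later work, surveyed in [P], treats other models or objectives. For example, [ABBN] gives exact algorithms for placing several targets on a line.

The closest complexity results concern a different problem, proper agnostic learning of halfspaces with margin $\gamma$ [BS, DKM]. There, [DKM] shows that constant-factor approximation has complexity $2^{\gamma^{-2\pm o(1)}}$, and gives faster algorithms for larger factors.

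### New results

Algorithms use real arithmetic. In Theorem 1, as in [HILW], the gain of a given mechanism can be evaluated.

**Theorem 1 (with the oracle).** Let $\sigma\ge0$ and $0<\varepsilon<1$.

* **(a)** Gain at least $(1-\varepsilon)\mathrm{OPT}$ is achievable with $O(\varepsilon^{-1}\log(2\rho))$ oracle calls.
* **(b)** The same gain is achievable with $O(\rho/\varepsilon)$ calls using only the slices $\mathcal K=\{w\in L:w\cdot f=\text{const}\}$ used in [HILW].
* **(c)** If, in addition, every call must use $D'=D$ and $h=\ell$, then $O(\rho/\varepsilon)$ calls achieve gain at least $(1-\varepsilon)\mathrm{OPT}/e$.

The remaining work is polynomial in $n$ and the number of calls.

**Theorem 2 (without the oracle).** Let $\sigma\ge0$, $\varepsilon>0$ and $\varepsilon_0=\min(\varepsilon,1)$. Given samples from $Q$, a randomized algorithm achieves ratio $1+\varepsilon$ with probability at least $2/3$ in time
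$$\mathrm{poly}(n)\cdot(2\rho/\varepsilon_0)^{O(1+\rho^2/\varepsilon^2)}.$$

**Theorem 3 (lower bounds).** Fix $\delta\in(0,1)$. Let $Q$ be an explicitly given, finitely supported distribution.

* **(a)** Achieving ratio $\rho^{1-\delta}$ is NP-hard, for every fixed rational value of $\sigma/\ell\ge0$.
* **(b)** Under the Exponential Time Hypothesis (ETH), no deterministic algorithm achieves ratio $1+\varepsilon$ in time $2^{O((\rho/\varepsilon)^{2-\delta})}\cdot\mathrm{poly}(\text{input size})$. This holds with $\sigma=0$ in each of the following regimes separately:
  * $\varepsilon$ is any fixed positive constant;
  * $\varepsilon=\Theta(\rho^p)$ for any fixed real $p<1$;
  * $\rho=1$ and $\varepsilon\to0$.

  Under randomized ETH, the same holds for randomized algorithms.

So the approximation barrier of $1/4$ and the smoothing assumption both disappear. Unless P = NP, however, a polynomial-time constant-factor algorithm cannot dispense with the oracle, even for smoothed populations.

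## 2. Stability of the gain

The function $\psi$ is discontinuous, but its only jump is upward. A small error in $w$ can therefore be absorbed by lowering the threshold. This observation replaces smoothing.

Let $\Pi$ be the orthogonal projection onto $L$, and let $\kappa=\|\Pi f\|$. If $\kappa=0$, all gains vanish. Otherwise put $u=\Pi f/\kappa$, so that $w\cdot f=\kappa\,w\cdot u$ on $L$. With $Z\sim N(0,1)$, define
$$\varphi(y)=\mathbb E\,\psi(y+\sigma Z),\qquad M=\max\varphi,\qquad S(w)=\sup_aF_w(a),\qquad A=1+2e\rho .$$
For unit $w$ we have $F_w(a)=\mathbb E_Q\,\varphi(w\cdot x-a)$.

Convolution preserves log-concavity, so the superlevel sets of $\varphi$ are intervals. Also, $\varphi$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[\ell,\infty)$. It therefore suffices to consider $a\in[-r-\ell,r]$, and OPT is attained by upper semicontinuity.

Throughout, $T$ denotes an independent random variable with density $2\psi/\ell^2$.

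**Lemma 1.** For every unit vector $w$ and every $a$:

1. $\ell\Pr_D[w\cdot x\in[a,a+\ell]]\le e\sup_{t\in[a,a+\ell]}F_w(t)\le eS(w)$.
2. There is a function $\chi\ge0$, independent of $w$ and $a$, such that
$$\varphi(y)\le\varphi(y')+\int_y^{y'}\chi\quad(y\le y'),\qquad \mathbb E_Q\,\chi(w\cdot x-a)\le \frac{e}{\lambda}S(w).$$
3. $F_w(a+t)\le F_w(a)+etS(w)/\lambda$ for all $t\ge0$.

*Proof.* (1) Direct integration shows that
$$\psi(y)+\int_0^1e^t\psi(y-t\ell)\,dt=\ell\qquad(0\le y\le\ell).$$
The left side is nonnegative everywhere. It is a combination of shifts of $\psi$ with total weight $e$. Substitute $y=w\cdot x-a$ and take expectations.

(2) Suppose first that $\ell\ge\sigma$. The function $\psi(y)+\int_{-\infty}^y\mathbf 1_{[0,\ell]}=\ell\,\mathbf 1[y\ge0]$ is nondecreasing. Hence $\chi(y)=\Pr[y+\sigma Z\in[0,\ell]]$ satisfies the first inequality, and (1) gives the second.

Now suppose $\sigma>\ell$. We have $\varphi'(y)=\sigma^{-1}\mathbb E[Z\psi(y+\sigma Z)]$. Since $|z|\le\cosh z$, completing the square gives
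$$|\varphi'(y)|\le\frac{\sqrt e}{2\sigma}\big(\varphi(y+\sigma)+\varphi(y-\sigma)\big).$$
Take $\chi$ to be the right side.

(3) Apply (2) with $y'=w\cdot x-a$ and $y=y'-t$, and take expectations. ∎

**Lemma 2.** If unit vectors $w,w'$ satisfy $\Pr_Q[|(w-w')\cdot x|>h]\le\beta$, then
$$S(w)\le(1+2eh/\lambda)S(w')+\beta M.$$
Moreover, $M\le A\,S(w')$ for every unit vector $w'$.

*Proof.* If $|y-y'|\le h$, Lemma 1(2) gives
$$\varphi(y)\le\varphi(y'+h)+\int_{-h}^h\chi(y'+t)\,dt.$$
For $y'=w'\cdot x-a$, the right side has expectation at most $(1+2eh/\lambda)S(w')$.

For the first claim, take $y=w\cdot x-a$ and bound $\varphi$ by $M$ on the exceptional event. For the second, take $y=-a$ and $h=r$, and maximize over $a$. ∎

In particular, the direction $u$ has gain at least $\kappa M/A$ at its best threshold, so it achieves ratio $A=O(\rho)$. A direction with $w\cdot u\ge0$ has gain at most $\kappa(w\cdot u)M$. Hence
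$$\text{every optimal direction satisfies }\ w\cdot u\ge1/A.\tag{1}$$

The next lemma is used only for the lower bounds.

**Lemma 3.** If $\Pr_Q[w\cdot x\in I]\le p$ for every interval $I$ of length $\lambda$, then $S(w)\le9pM$.

*Proof.* The function $2\varphi/\ell^2$ is the density of $T+\sigma Z$, whose variance is $\ell^2/18+\sigma^2\le2\lambda^2$. By Chebyshev's inequality, an interval of length $4\lambda$ carries at least half its mass. Thus $\int\varphi\le8\lambda M$. Since the superlevel sets of $\varphi$ are intervals,
$$F_w(a)\le\int_0^Mp\left(1+\frac{|\{\varphi>t\}|}{\lambda}\right)dt\le9pM.\qquad∎$$

## 3. Proof of Theorem 1

We make the oracle optimize the gain by shifting each agent randomly along $u$. For $\eta>0$, let $D_\eta$ be the law of $x-Tu/\eta$, where $x\sim D$. In this section, $\delta=\varepsilon/22$.

**Lemma 4.** Let $\mathcal K$ be a nonempty closed set of unit vectors satisfying $(1-\delta)\eta\le w\cdot u\le\eta$. Then $(\hat w,\hat a)=\mathcal O(D_\eta,\delta\ell,\mathcal K)$ satisfies
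$$F_{\hat w}(\hat a)\ge(1-6e\delta)S(w)\qquad\text{for all }w\in\mathcal K .$$

*Proof.* Fix $w\in\mathcal K$ and let $\theta=w\cdot u/\eta\in[1-\delta,1]$. The projection of $D_\eta$ on $w$ is $w\cdot x-\theta T$. Its density is $2\widetilde F_w/\ell^2$, where
$$\widetilde F_w(a)=\mathbb E_D\big[\theta^{-1}\psi\big((w\cdot x-a)/\theta\big)\big].$$

The difference $\theta^{-1}\psi(y/\theta)-\psi(y)$ vanishes outside $[0,\ell]$. On $[0,\ell]$ it interpolates linearly between the values $(\theta^{-1}-1)\ell$, $-(1-\theta)\ell$ and $0$, taken at $0$, $\theta\ell$ and $\ell$. Its absolute value is therefore at most $2\delta\ell$. Lemma 1(1) gives $|\widetilde F_w-F_w|\le2e\delta S(w)$.

The oracle maximizes a fixed positive multiple of
$$H(w,a)=\frac1{\delta\ell}\int_a^{a+\delta\ell}\widetilde F_w(t)\,dt .$$
Put $\xi=3e\delta<1/2$. By Lemma 1(3),
$$F_w(a+\delta\ell)-\xi S(w)\le H(w,a)\le F_w(a)+\xi S(w).$$
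The left inequality shows that $\hat H=H(\hat w,\hat a)\ge(1-\xi)S(w)$ for every $w\in\mathcal K$, including $\hat w$. The right inequality then gives
$$F_{\hat w}(\hat a)\ge\hat H-\xi S(\hat w)\ge\frac{1-2\xi}{1-\xi}\hat H\ge(1-2\xi)S(w).\qquad∎$$

Each algorithm below skips empty sets and returns its best candidate. Let $w^*$ be an optimal direction.

**(a)** For $\eta=(1-\delta)^j$ with $0\le j\le\lceil\delta^{-1}\ln A\rceil$, apply Lemma 4 to the band of unit vectors $w\in L$ with $(1-\delta)\eta\le w\cdot u\le\eta$. By (1), some band contains $w^*$. Its candidate has gain at least
$$(1-\delta)(1-6e\delta)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}.$$

**(b)** Use the slices $w\cdot u=\cos(j\delta/\rho)$, for integers $j$ with $0\le j\delta/\rho<\pi/2$. Rotate $w^*$ toward $u$ until it first meets a slice, and call the result $w'$. Then $w'\cdot u\ge w^*\cdot u$ and $\|w'-w^*\|\le\delta/\rho$. Lemma 2 with $h=\delta\lambda$ and $\beta=0$ gives
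$$S(w')\ge(1-2e\delta)S(w^*).$$
Lemma 4 on the slice of $w'$ yields gain at least $(1-8e\delta)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$.

**(c)** On each of the same slices, compute $(\hat w,\hat a)=\mathcal O(D,\ell,\mathcal K)$. Try the thresholds $\hat a+i\delta\ell$ for integers $0\le i\le1/\delta$.

Consider the slice of $w'$, and let $p$ be the mass of the returned slab. Both $S(w')$ and $S(\hat w)$ are at most $\ell p$. By Lemma 1(1) and 1(3), one of the thresholds $a$ tried satisfies
$$F_{\hat w}(a)\ge(1/e-e\delta)\ell p\ge(1/e-e\delta)S(w').$$
Its gain is at least $(1-e^2\delta)(1-2e\delta)\mathrm{OPT}/e\ge(1-\varepsilon)\mathrm{OPT}/e$. ∎

## 4. Proof of Theorem 2

We search in the span of a few samples, using a perceptron-style potential argument. This idea is familiar from margin learning [BS, DKM].

There is an extra difficulty here. The approximating vector must have norm exactly one, and rescaling a short vector can destroy its gain. We handle this by also sampling uniformly random directions.

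Set
$$\gamma=\min\Big\{\frac{\varepsilon}{100\rho},\frac1{100}\Big\},\qquad\beta=\frac{\varepsilon_0}{100A},\qquad k=\lceil\gamma^{-2}\rceil .$$
Then $\beta\le\gamma\le\varepsilon_0/100$. Let $U$ be the uniform distribution on the unit sphere of $L$. Let $\nu$ be the equal mixture of $U$ and the law of $\Pi x/r$ for $x\sim Q$.

**Generating candidates.** Start with $\mathcal C=\{u\}$ and repeat the following $\lceil6\beta^{-k}\rceil$ times.

1. Draw independent $y_1,\dots,y_k\sim\nu$ and $g\sim U$.
2. Construct a $\beta$-net of the unit sphere of $\operatorname{span}(u,y_1,\dots,y_k,g)$.
3. Add to $\mathcal C$ the net points $w$ with $w\cdot u>0$.

Normalized grid points give nets of size $(k/\beta)^{O(k)}=\beta^{-O(k)}$. Hence $|\mathcal C|\le\beta^{-O(k)}$.

**A good subspace.** Fix an optimal direction $w^*$. Write $\Pi_E$ for the orthogonal projection onto a subspace $E\subseteq L$. Call $E$ *good* if
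$$\Pr_{y\sim\nu}\big[|(w^*-\Pi_Ew^*)\cdot y|>\gamma\big]\le\beta .$$

If $\|y\|\le1$ and $|(w^*-\Pi_Ew^*)\cdot y|>\gamma$, then adjoining $y$ to $E$ increases $\|\Pi_Ew^*\|^2$ by more than $\gamma^2$. This cannot happen $k$ times. While the current subspace is not good, the next sample causes such an increase with probability greater than $\beta$. So, with probability at least $\beta^k$, one of the spaces $E=\operatorname{span}(u,y_1,\dots,y_i)$, $0\le i\le k$, is good.

**Restoring the norm.** Fix such an $E$. Put $v=\Pi_Ew^*$ and $t=\|w^*-v\|$. Then $\|v\|^2+t^2=1$ and $v\cdot u=w^*\cdot u$. Goodness gives
$$\Pr_{Q}\big[|(w^*-v)\cdot x|>\gamma r\big]\le2\beta,\qquad \Pr_{g}\big[|(w^*-v)\cdot g|>\gamma\big]\le2\beta .$$
By rotational invariance, the second bound implies $\Pr_g[|t\,g\cdot y|>\gamma]\le2\beta$ for every fixed $y$ of norm at most one. By Markov's inequality, with probability at least $1-2\beta-1/4\ge1/2$ over $g$, both of the following hold:
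$$|t\,g\cdot v|\le\gamma,\qquad\Pr_Q\big[|t\,g\cdot x|>\gamma r\big]\le8\beta .$$

Let $v'=v\pm tg$, with the sign chosen so that $v'\cdot u\ge w^*\cdot u$. Then $|\|v'\|^2-1|\le2\gamma$. Thus $\|v'\|\le1+\gamma$, and normalizing $v'$ moves it by at most $2\gamma$.

Let $w$ be a net point within $\beta$ of $v'/\|v'\|$. Adding the four errors gives
$$\Pr_Q\big[|(w-w^*)\cdot x|>5\gamma r\big]\le10\beta .$$
Both parts of Lemma 2 now yield
$$S(w^*)\le(1+10e\gamma\rho+10\beta A)S(w)\le(1+0.38\varepsilon)S(w).$$
By (1),
$$w\cdot u\ge\frac{w^*\cdot u}{1+\gamma}-\beta\ge(1-0.02\varepsilon_0)\,w^*\cdot u .$$
Each repetition succeeds with probability at least $\beta^k/2$. Hence, with probability at least $1-e^{-3}$,
$$G:=\max_{w\in\mathcal C}(w\cdot f)S(w)\ge\frac{1-0.02\varepsilon_0}{1+0.38\varepsilon}\,\mathrm{OPT}.\tag{2}$$

**Selecting a candidate.** Draw $O(\beta^{-2}\log(2|\mathcal C|))$ fresh samples from $Q$. Apply the Dvoretzky–Kiefer–Wolfowitz inequality and a union bound. With probability at least $0.9$, the empirical distribution function of $w\cdot x$ is uniformly within $\beta$ of the true one, for every $w\in\mathcal C$.

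Integrating over the superlevel intervals of $\varphi$, the empirical mean of $\varphi(w\cdot x-a)$ is then within
$$2\beta M\le0.02\varepsilon_0S(w)$$
of $F_w(a)$, for all $a$. The function $\varphi$ has a closed form in terms of the Gaussian density and distribution function.

Return the pair with the largest estimated gain, over $w\in\mathcal C$ and $a$ in a grid of spacing $\beta\lambda$ covering $[-r-\ell,r]$. By Lemma 1(3), rounding $a$ down to the grid reduces $F_w$ by at most $e\beta S(w)$. The output therefore has gain at least
$$(1-e\beta-0.04\varepsilon_0)G\ge(1-0.1\varepsilon_0)G.$$
By (2), its ratio is at most $(1+0.38\varepsilon)(1+0.2\varepsilon_0)\le1+\varepsilon$. The total time is $\mathrm{poly}(n)\beta^{-O(k)}$, as claimed. ∎

## 5. Proof of Theorem 3

We prove the following reduction. Its instances have rational points and masses, a rational basis for $L$, and a vector $f$ specified by a rational direction.

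**Proposition 5.** Fix $\delta\in(0,1)$ and $C\ge1$. There is a deterministic polynomial-time reduction with the following behavior. Its input is a 3SAT formula with $m$ clauses, $m$ sufficiently large, and a rational $\varepsilon\in[m^{-C},m^C]$. It outputs a rational $v_0>0$ and an instance with $\ell=1$, $\sigma=0$ and
$$\rho\le\max\{1,\ \varepsilon m^{1/2+\delta}\},$$
such that:

* if the formula is satisfiable (YES), then $\mathrm{OPT}\ge(1+2\varepsilon)v_0M$;
* otherwise (NO), $\mathrm{OPT}\le v_0M$.

When $\varepsilon\ge1$, we may instead prescribe any fixed rational $\sigma\ge0$.

We use two published results.

**Label Cover [MR].** For every fixed integer $K\ge2$, there is a constant $q\ge2$ and a polynomial-time reduction from 3SAT to the following problem. We are given a bipartite graph with $N=m^{1+o(1)}$ edges. Each edge $i$ has a possibly partial map $\pi_i$ from the left label set $[q]$ to the right label set. An edge is satisfied if $\pi_i$ maps the label of its left endpoint to that of its right endpoint. In the YES case, some labeling satisfies all edges. In the NO case, every labeling satisfies at most a $1/K$ fraction.

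**Expanders (Margulis, Gabber–Galil; see [HLW, §8]).** On every square number of vertices, there is an explicit 8-regular multigraph whose nontrivial eigenvalues have absolute value at most an absolute constant less than 8.

Taking even powers gives, for any $s\in(0,1/2)$, a graph of square degree $s^{-O(1)}$ whose nontrivial normalized eigenvalues are at most $s$ in absolute value. By the expander mixing lemma, a vertex set of density $p$ then contains both ends of a fraction of the directed edges lying in $[p^2-sp,\ p^2+sp]$.

### 5.1 Encoding Label Cover in a subspace

We use a quantitative form of the encoding of [ABSS]. Let $V\subseteq\mathbb R^{[N]\times[q]}$ consist of the vectors $z$ satisfying the following linear conditions.

* $z_{ij}=0$ whenever $\pi_i(j)$ is undefined.
* For each left label $j$, the value $z_{ij}$ depends only on the left endpoint of $i$.
* For each right label $j'$, the sum $\sum_{j\in\pi_i^{-1}(j')}z_{ij}$ depends only on the right endpoint of $i$.
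* The sum $\sum_jz_{ij}$ has the same value $\theta(z)$ for all edges $i$.

In the YES case, a satisfying labeling gives a 0/1 vector $z^*\in V$ with exactly $N$ ones and $\theta(z^*)=1$.

**Lemma 6.** In the NO case, let $z\in V$ have $\theta=\theta(z)>0$. Then at least a $K/q$ fraction of its coordinates are *heavy*, meaning $z_{ij}\ge\theta/q^2$.

*Proof.* At each right vertex, the sums in the third condition total $\theta$, and at most $q$ of them are nonzero. Give the vertex a label whose sum is at least $\theta/q$. Every edge then has a heavy left label consistent with its right label.

Let $h_i\ge1$ be the number of heavy labels on edge $i$. Give each left vertex a uniformly random heavy label. Edge $i$ is satisfied with probability at least $1/h_i$. By convexity,
$$1/K\ge\operatorname{avg}_i(1/h_i)\ge1/\operatorname{avg}_ih_i.\qquad∎$$

### 5.2 Small gaps

Take $K=2$, with corresponding alphabet size $q$. In this subsection, suppose $\varepsilon\le\varepsilon_1:=1/(200q)$. Set
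$$\mu=10q\varepsilon\le\frac1{20},\qquad t=\frac1{3\lceil\sqrt N\rceil},\qquad R=\frac{\mu q^2}{t}.$$
Write vectors as $w=(s,z,y)\in\mathbb R\times\mathbb R^{Nq}\times\mathbb R$, and define
$$f=(1,0,0),\qquad L=\{(s,z,y):z\in V,\ \theta(z)=ts\}.$$

Place masses $3,2,4$ at the points $0,\ f/2,\ f$. Spread a further mass $\mu$ uniformly over the points $(0,-R\mathbf e_{ij},0)$, where $\mathbf e_{ij}$ are the coordinate vectors. Dividing by $9+\mu$ gives $Q$. Here $M=1$ and $\rho=\max(1,R)$, with $R=O(\varepsilon\sqrt N)$, so $\rho$ obeys the required bound.

The three large masses make the best value of $s$ close to $0.9$. This leaves enough norm to encode a labeling in $z$ at no cost.

The gain multiplied by $9+\mu$ is
$$\Gamma=s\Big[3\psi(-a)+2\psi(s/2-a)+4\psi(s-a)+\mu\operatorname{avg}_{ij}\psi(-Rz_{ij}-a)\Big].$$

**YES case.** Take $s=(9+\mu(1-1/q))/10$, $z=tsz^*$ and $a=0$. Since $s^2+\|z\|^2\le\frac{10}9s^2<1$, we can choose $y$ to make $w$ a unit vector. Then
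$$\Gamma\ge s\big(9-5s+\mu(1-1/q)\big)=\frac{(9+\mu(1-1/q))^2}{20}.$$

**NO case.** We claim that
$$\Gamma\le\Gamma_0:=\frac{(9+\mu(1-2/q))^2}{20}.$$
Note that $\Gamma_0\ge81/20$. We may assume $0<s\le1$. There are three cases.

* If $a>0$, then $\Gamma\le\max\{s(6-2s),4s\}+\mu\le4+\mu\le81/20$.
* If $a\le-\mu s$, then $\Gamma\le s(9-5s)+\mu s(1-3s)$. This is at most $81/20$ for $s\ge1/3$, and at most $3+\mu$ for $s<1/3$.
* If $-\mu s<a\le0$, every heavy coordinate has $Rz_{ij}\ge\mu s>-a$ and contributes zero. By Lemma 6, $\Gamma\le s(9-5s+\mu(1-2/q))\le\Gamma_0$.

The YES bound is at least $(1+\mu/(10q))^2\,\Gamma_0\ge(1+2\varepsilon)\Gamma_0$. Taking $v_0=\Gamma_0/(9+\mu)$ proves Proposition 5 for $\varepsilon\le\varepsilon_1$.

### 5.3 Large gaps

Now suppose $\varepsilon>\varepsilon_1$, and put $\alpha=1+2\varepsilon=O(\varepsilon)$. Choose an integer $J$ with $\delta(J-1)/20\ge C+1$. Use Label Cover with $K=2J+2$; the symbols $q,N,V$ now refer to this instance. Implied constants may depend on $\delta$ and $C$.

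We amplify the gap by taking linear combinations, as [FR] does for exact linear equations. We must also control approximate solutions. To keep the reduction deterministic, we use expander squaring in the spirit of [RV].

Call a list $X$ of vectors in the unit ball a *$(p,s,\tau)$-test* if the following hold.

* In the YES case, at least a $p$ fraction of the $x\in X$ satisfy $z^*\cdot x=0$.
* In the NO case, for every $z\in V$ with $\theta(z)>0$, at most an $s$ fraction of the $x\in X$ satisfy $|z\cdot x|<\tau\theta(z)$.

By Lemma 6 and Bernoulli's inequality, the coordinate vectors form a $(1-1/q,\ (1-1/q)^K,\ q^{-2})$-test.

For a positive integer $B$, the *$B$-combinations* of $(x_1,\dots,x_k)$ are the $B^k$ vectors
$$\frac1k\sum_{i=1}^k t_ix_i,\qquad t_i\in\{1/B,2/B,\dots,1\}.$$
They lie in the unit ball, and they are orthogonal to $z^*$ if all the $x_i$ are.

Suppose some $|z\cdot x_i|\ge\tau\theta(z)$. With the other coefficients fixed, varying $t_i$ makes the inner product with $z$ run through an arithmetic progression of spacing at least $\tau\theta(z)/(kB)$. So a uniformly random combination $x$ satisfies, for every interval $I$,
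$$\Pr\Big[|z\cdot x|<\frac{\tau\theta(z)}{2kB}\Big]\le\frac1B,\qquad\Pr[z\cdot x\in I]\le\frac1B+\frac{k|I|}{\tau\theta(z)}.\tag{3}$$

**Lemma 7.** For each $\gamma=16^{-2^i}$ with $i\ge0$, a $(2\gamma,\ \gamma^J/4,\ \tau)$-test with $\tau=\Omega(\gamma^{4J})$ can be constructed in time $\mathrm{poly}(N,1/\gamma)$.

*Proof.* Choose a constant $k$ with $(1-1/q)^k\in(1/8,1/4]$. Take all $4^K$-combinations of all $k$-tuples of coordinate vectors. By (3), this is a $(1/8,\ 2\cdot4^{-K},\ \Omega(1))$-test. Since $2\cdot4^{-K}\le16^{-J}/4$, this handles $i=0$. Repeat all entries equally often so that the list has square length.

Given the test for $\gamma$, put $s=\gamma^J/4$. Place on its entries the expander described above, with parameter $s$. For every directed edge, list all $B$-combinations of its two endpoints, where $B=8\gamma^{-2J}$. The new length is again a square.

In the YES case, the fraction of new vectors orthogonal to $z^*$ is at least $2\gamma(2\gamma-s)\ge2\gamma^2$.

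In the NO case, at most a $2s^2$ fraction of the edges have $|z\cdot x|<\tau\theta(z)$ at both endpoints. By (3), the new list has second parameter at most $2s^2+1/B=\gamma^{2J}/4$, with third parameter
$$\tau/(4B)\ge\tau\gamma^{4J}.$$
It is therefore a test for $\gamma^2$, and its length has grown by a factor $\gamma^{-O(J)}$.

At every stage, the product of all earlier values of $\gamma$ is at least the current value. This gives the stated bounds on $\tau$ and on the size. ∎

For large $m$, we can choose $\gamma=16^{-2^i}$ with
$$m^{-\delta/(10J)}<\gamma\le m^{-\delta/(20J)}.$$
Let $X$ and $\tau$ be given by Lemma 7. Let $Y$ list all $\gamma^{-J^2}$-combinations of all $J$-tuples from $X$. It has polynomial size. Define
$$v_0=\frac{\gamma^J}{\alpha q},\qquad \rho=\frac{18J\lceil\sqrt N\rceil}{\tau v_0}.$$
For large $m$,
$$\rho=O\big(\alpha\sqrt N\,\gamma^{-5J}\big)=O\big(\varepsilon\sqrt N\,m^{\delta/2}\big)\le\varepsilon m^{1/2+\delta}.$$

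The instance has $\ell=1$, any prescribed $\sigma$, and $r=\rho\lambda$. Let $Q$ be uniform on the list $rY$, let $L=V$, and let $f=\mathbf 1/\sqrt{Nq}$.

**YES case.** The unit vector $w=z^*/\sqrt N$ has $w\cdot f=1/\sqrt q$. It is orthogonal to at least a $\gamma^J$ fraction of $Y$. Choosing $a$ with $\varphi(-a)=M$ gives
$$\mathrm{OPT}\ge\gamma^JM/\sqrt q\ge\alpha v_0M.$$

**NO case.** Let $w\in V$ be a unit vector with $\eta=w\cdot f\in(0,1]$. Then $\theta(w)=\eta\sqrt{q/N}\ge\eta/\sqrt N$.

At most a $\gamma^{J^2}$ fraction of the $J$-tuples have $|w\cdot x|<\tau\theta(w)$ in every entry. Apply (3) to the other tuples, with $|I|=\lambda/r=1/\rho$. Under $Q$, every interval of length $\lambda$ then contains $w\cdot x$ with probability at most
$$2\gamma^{J^2}+\frac{J\sqrt N}{\rho\tau\eta}.$$
By Lemma 3,
$$\eta S(w)\le\Big(18\gamma^{J^2}+\frac{9J\sqrt N}{\rho\tau}\Big)M .$$
The second term in parentheses is at most $v_0/2$, by the choice of $\rho$. So is the first, because for large $m$
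$$\gamma^{-J(J-1)}\ge m^{C+1}\ge36\alpha q.$$
Thus $\mathrm{OPT}\le v_0M$. This completes the proof of Proposition 5. ∎

### 5.4 Deducing Theorem 3

An algorithm with ratio $1+\varepsilon$ distinguishes the two cases of Proposition 5. It suffices to evaluate the gain of its output to inverse-polynomial accuracy and compare it with $v_0M$.

**(a)** Use the proposition with exponent parameter $1/2$ and $\varepsilon=m^C$. Then $\rho\le m^{C+1}$, so $\varepsilon\ge\rho^{C/(C+1)}$. This is at least $\rho^{1-\delta}$ for a sufficiently large integer $C$.

**(b)** Choose $b\in(1/2,1)$ with $b(2-\delta)<1$. Use the proposition with exponent parameter $b-1/2$ and a sufficiently large $C$.

In the three regimes, take respectively $\varepsilon$ constant, $\varepsilon=\Theta(m^{bp/(1-p)})$, and $\varepsilon=1/\lceil m^b\rceil$. In the third regime, $\rho=1$. In the first two, enlarge the radius bound so that $\rho=\Theta(\varepsilon m^b)$.

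In all cases $\rho/\varepsilon=O(m^b)$. The supposed algorithm would decide 3SAT with $m$ clauses in time $2^{O(m^{b(2-\delta)})}=2^{o(m)}$. By the sparsification lemma [IPZ], this contradicts ETH. The same argument applies to randomized algorithms under randomized ETH. ∎

**Scope.** The lower bound for $\varepsilon\to0$ uses unsmoothed populations. I do not claim that the dependence on $\varepsilon$ in Theorem 2 is optimal when $\sigma/\ell$ is bounded away from zero and $\varepsilon\to0$.
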